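# Strong convexity of the discrete energy: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster, Loustau and Monsaingeon proved that the discrete energy of equivariant maps from a weighted triangulation to a nonpositively curved surface is strongly convex, with an explicit modulus, when the degree and the Euler characteristic of the target are nonzero. We give a short proof based on the second variation formula, the Gauss–Bonnet formula and the Cauchy–Schwarz inequality. It yields a larger modulus, optimal up to a universal factor, and it applies to every representation with nonzero Euler number.

**Key words and phrases:** Harmonic maps · Convexity · Holonomy · Discrete geometry · Heat flow

**Mathematics Subject Classification:** Primary: 58E20; Secondary: 53C43 · 65D18

## Introduction

Harmonic maps into nonpositively curved spaces owe much of their good behavior to convexity. The energy is convex along geodesic homotopies, a fact that lies behind the classical theory of Eells–Sampson [ES64] and Hartman [Har67]. The same is true when the domain is a weighted graph and the energy is

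$$E(f)=\frac12\sum_{xy}\omega_{xy}\,d(f(x),f(y))^2 .$$

The minimizers of this functional were studied by Colin de Verdière [CdV91] and Kotani–Sunada [KS01]. For hyperbolic targets, the nondegeneracy of the Hessian at a minimizer is treated in [KT21] and used for numerical purposes in [ZLL25].

A lower bound for the Hessian that holds at every map gives more: it controls the speed of gradient descent from any starting point. Gaster, Loustau and Monsaingeon found such a bound for triangulated surfaces [GLM18, Theorem 3.20], and relied on it in [GLM22]. Their modulus of convexity is

$$\alpha_0=\frac{1}{9A\left(1+\sqrt{D/\Omega}\right)^2},$$

where $A$ is the total vertex weight, $\Omega$ is the least edge weight and $D$ is the diameter of the graph. We give a short proof of their theorem, with a better constant.

**Theorem (Theorem 2.4).** *Let $S$ be a closed oriented surface of negative Euler characteristic with a weighted triangulation. Let $N$ be a closed oriented surface of nonpositive curvature with $\chi(N)\neq0$. In every homotopy class of maps $S\to N$ of nonzero degree, the discrete energy is $\alpha$-strongly convex, where*

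$$\alpha=\frac{\Omega}{A\,(D+4/3)}.$$

The guiding idea comes from [GLM18], where Tholozan is thanked for key ideas behind the theorem: a variation on which the Hessian is small is nearly parallel, and topology forbids this. The proof there first estimates a single edge, through hyperbolic trigonometry and a CAT(0) comparison. It then assumes that the Hessian is small, shows that all the vectors of the variation have nearly the same length, and deduces that the angles between them are small. Finally it interpolates these vectors to a nowhere vanishing section of a bundle with nonzero Euler class.

We apply the topology first. The obstruction concerns only directions, so it applies to an arbitrary variation, with no information on lengths. A telescoping sum of angles shows that the variation vanishes somewhere or turns by at least $\pi/3$ across some edge. This gives an edge where the two vectors are bounded by their difference, and the bound propagates along a path to every other vertex. We need no smallness assumption, no equalization of lengths and no interpolation of vector fields. The estimate for a single edge is read off from the second variation formula.

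The individual tools are known. The threshold $\pi/3$ and the use of Cauchy–Schwarz along a path appear in [GLM18]. The second variation formula is applied to graphs in [KS01, KT21], and Gauss–Bonnet is summed over the faces in [CdV91]. The telescoping sum is a case of the discrete Poincaré–Hopf formula of Knöppel–Pinkall [KP16], and related formulas occur in lattice gauge theory [Phi85].

After fixing notation in §1, we prove the theorem in §2 and extend it to representations with nonzero Euler number. In §3 we deduce the convergence of the discrete heat flow. No result of [GLM18] or [GLM22] is used.

## 1 Discretization

We recall the setting of [GLM18, §2.2] and state the classical formulas that we need.

### 1.1 Biweighted graphs and the discrete energy

Let $S$ be a closed oriented surface of genus at least $2$. Fix a triangulation of $S$, with vertex set $\mathcal V$, edge set $\mathcal E$ and face set $\mathcal T$. The $1$-skeleton $\mathcal G$ of its lift to the universal cover $\tilde S$ is called an *$\tilde S$-triangulated graph*. It is *biweighted* if positive numbers $(\mu_x)_{x\in\mathcal V}$ and $(\omega_e)_{e\in\mathcal E}$ are given. We put

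$$A=\sum_{x\in\mathcal V}\mu_x,\qquad \Omega=\min_{e\in\mathcal E}\omega_e,\qquad D=\operatorname{diam}(\mathcal G/\pi_1S),$$

where the diameter counts edges. A $\pi_1S$-invariant function on the cells of $\tilde S$ is identified with a function on the cells of $S$.

Let $N$ be a closed oriented Riemannian surface of curvature $K\leqslant 0$, and let $X$ be its universal cover. By the Cartan–Hadamard theorem, $X$ is diffeomorphic to $\mathbb R^2$, and any two points are joined by a unique geodesic segment, which depends smoothly on them. A map $\varphi\colon S\to N$ induces a homomorphism $\rho\colon\pi_1S\to\pi_1N\subset\operatorname{Isom}^+(X)$.

Denote by $\operatorname{Map}_{\rm eq}(\mathcal G,X)$ the space of $\rho$-equivariant maps from the vertices of $\mathcal G$ to $X$. A tangent vector at $f$ is an equivariant family $V$ of vectors $V_x\in T_{f(x)}X$, and its norm is given by

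$$\|V\|^2=\sum_{x\in\mathcal V}\mu_x|V_x|^2 .$$

With this metric, $\operatorname{Map}_{\rm eq}(\mathcal G,X)$ is a finite product of rescaled copies of $X$. Its geodesics are the paths $f_t(x)=\exp_{f(x)}(tV_x)$.

**Definition 1.1.** The *discrete energy* is the smooth function

$$E(f)=\frac12\sum_{xy\in\mathcal E}\omega_{xy}\,d(f(x),f(y))^2 ,$$

where each term is computed on any lift of the edge. Its critical points are called *harmonic*. It is *$\alpha$-strongly convex* if, for all $f$ and $V$,

$$\operatorname{Hess}E(V,V)=\frac{d^2}{dt^2}\Big|_{t=0}E(f_t)\geqslant\alpha\|V\|^2 .$$

Given $f$ and an oriented edge $xy$ of $\mathcal G$, we write $P_{xy}$ for the parallel transport along the geodesic segment from $f(x)$ to $f(y)$.

### 1.2 Classical formulas

*Second variation* [doC92, Chapter 9]. Let $c_t\colon[0,1]\to X$ be a smooth family of paths such that $c=c_0$ is a geodesic, and let $J=\partial_tc_t|_{t=0}$. If the endpoints $c_t(0)$ and $c_t(1)$ move along geodesics, there are no boundary terms and

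$$\frac{d^2}{dt^2}\Big|_{t=0}\ \frac12\int_0^1|c_t'|^2\,ds=\int_0^1\Big(|J'|^2-K\,|J\wedge c'|^2\Big)\,ds. \tag{1}$$

Here $J'$ is the covariant derivative of $J$ along $c$.

*Gauss–Bonnet* [doC76, §4-5]. Let $dv$ denote the area form. Then $\int_NK\,dv=2\pi\chi(N)$. If $\Delta\subset X$ is a disk bounded by three geodesic segments, then

$$\int_\Delta K\,dv=(\text{sum of the interior angles})-\pi, \tag{2}$$

and parallel transport around the positively oriented boundary of $\Delta$ is the rotation by the angle $\int_\Delta K\,dv$.

## 2 Strong convexity of the energy

In §2.1 we bound the second variation of one edge. In §2.2 we find an edge across which a given variation is far from parallel. The theorem follows in §2.3, and §2.4 treats more general representations.

### 2.1 Convexity along an edge

**Proposition 2.1.** *For every $f$, every tangent vector $V$ at $f$ and every edge $xy$,*

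$$\frac{d^2}{dt^2}\Big|_{t=0}\ \frac12\,d(f_t(x),f_t(y))^2\ \geqslant\ |P_{xy}V_x-V_y|^2 .$$

*Proof.* Let $c_t\colon[0,1]\to X$ be the geodesic from $f_t(x)$ to $f_t(y)$, so that $\int_0^1|c_t'|^2\,ds=d(f_t(x),f_t(y))^2$. By (1) and $K\leqslant0$, the left-hand side is at least $\int_0^1|J'|^2\,ds$. In a parallel frame along $c_0$,

$$\int_0^1|J'|^2\,ds\geqslant\Big|\int_0^1J'\,ds\Big|^2=|V_y-P_{xy}V_x|^2. \qquad\square$$

### 2.2 Holonomy around the faces

**Lemma 2.2.** *For every $f\in\operatorname{Map}_{\rm eq}(\mathcal G,X)$ there are numbers $\kappa_T\in[-\pi,\pi]$, indexed by $T\in\mathcal T$, such that:*

1. *If $xyz$ is a positively oriented lift of $T$, then $P_{zx}P_{yz}P_{xy}$ is the rotation by $\kappa_T$.*
2. *$\sum_{T\in\mathcal T}\kappa_T=2\pi\deg(\varphi)\,\chi(N)$.*

*Proof.* Extend $f$ to an equivariant map $F\colon\tilde S\to X$ that is smooth on each closed face and sends each edge to a geodesic segment. For instance, send the point of a face $xyz$ with barycentric coordinates $(b_x,b_y,b_z)$ to the center of mass of $f(x),f(y),f(z)$ with these weights [Kar77]. Put

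$$\kappa_T=\int_{xyz}F^*(K\,dv).$$

The geodesic homotopy from $F$ to the equivariant lift of $\varphi$ is equivariant, so $F$ descends to a map $S\to N$ homotopic to $\varphi$. Hence $\sum_T\kappa_T=\deg(\varphi)\int_NK\,dv$, which is assertion 2.

The form $K\,dv$ has a primitive on $X\cong\mathbb R^2$. By Stokes' theorem, $\kappa_T$ is the integral of this primitive around the geodesic triangle $f(x)f(y)f(z)$. If the three points lie on a geodesic, this loop retraces itself, so $\kappa_T=0$ and the parallel transport is the identity.

Otherwise the loop is simple and bounds a disk $\Delta$. Then $\kappa_T=\pm\int_\Delta K\,dv$, according to the direction of the loop, and assertion 1 follows from §1.2. Finally, (2) and $K\leqslant0$ give $-\pi\leqslant\int_\Delta K\,dv\leqslant0$. $\square$

**Proposition 2.3.** *Assume that $\deg(\varphi)\,\chi(N)\neq0$. For every $f$ and every tangent vector $V$ at $f$, there is an edge $xy$ such that*

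$$\langle P_{xy}V_x,V_y\rangle\leqslant\tfrac12\,|V_x|\,|V_y| .$$

*Proof.* Suppose not. Then no $V_x$ is zero, and for each oriented edge $xy$ the oriented angle from $V_y$ to $P_{xy}V_x$ has a representative $\theta_{xy}\in(-\pi/3,\pi/3)$. These numbers are $\pi_1S$-invariant, and $\theta_{yx}=-\theta_{xy}$.

Parallel transport preserves oriented angles. So for a positively oriented lift $xyz$ of a face $T$, the map $P_{zx}P_{yz}P_{xy}$ rotates $V_x$ by $\theta_{xy}+\theta_{yz}+\theta_{zx}$. By Lemma 2.2,

$$\theta_{xy}+\theta_{yz}+\theta_{zx}\equiv\kappa_T\pmod{2\pi}.$$

The left side lies in $(-\pi,\pi)$ and the right side in $[-\pi,\pi]$, so they are equal. Sum over $T\in\mathcal T$. Each edge occurs once in each direction, so $0=\sum_T\kappa_T=2\pi\deg(\varphi)\chi(N)$, a contradiction. $\square$

### 2.3 Strong convexity of the discrete energy

**Theorem 2.4.** *Let $\mathcal G$ be a biweighted $\tilde S$-triangulated graph. Let $N$ be a closed oriented surface of nonpositive curvature with $\chi(N)\ne0$, and let $\rho$ be induced by a map $S\to N$ of nonzero degree. Then $E$ is $\alpha$-strongly convex on $\operatorname{Map}_{\rm eq}(\mathcal G,\tilde N)$, where*

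$$\alpha=\frac{\Omega}{A\,(D+4/3)}.$$

*Proof.* Fix $f$ and $V$. For an edge $e=xy$, put $\delta_e=|P_{xy}V_x-V_y|$. The numbers $|V_x|$ and $\delta_e$ are well defined on the quotient graph, and $\big||V_x|-|V_y|\big|\leqslant\delta_e$. Let $Q=\sum_{e\in\mathcal E}\delta_e^2$. By Proposition 2.1,

$$\operatorname{Hess}E(V,V)\geqslant\Omega\,Q .$$

Let $e_0=xy$ be an edge given by Proposition 2.3. Then

$$\delta_{e_0}^2\geqslant|V_x|^2-|V_x||V_y|+|V_y|^2\geqslant\tfrac34\max(|V_x|,|V_y|)^2 .$$

Given $z\in\mathcal V$, take a shortest path in the quotient graph from $z$ to the set of endpoints of $e_0$. Its edges $e_1,\dots,e_k$ are distinct, none of them is $e_0$, and $k\leqslant D$. By Cauchy–Schwarz,

$$|V_z|\leqslant\delta_{e_1}+\dots+\delta_{e_k}+\tfrac{2}{\sqrt3}\,\delta_{e_0}\leqslant\sqrt{(D+4/3)\,Q}.$$

Square, multiply by $\mu_z$ and sum over $z$. This gives

$$\|V\|^2\leqslant A\,(D+4/3)\,Q\leqslant\alpha^{-1}\operatorname{Hess}E(V,V).\qquad\square$$

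**Remark 2.5.** Theorem 2.4 contains [GLM18, Theorem 3.20] with its explicit constant. Indeed, the triangulations there are simplicial complexes, so $D\geqslant1$ and

$$\alpha_0=\frac{\Omega}{9A(\sqrt\Omega+\sqrt D)^2}<\frac{\Omega}{9AD}\leqslant\frac7{27}\,\alpha .$$

Our proof also allows loops and multiple edges in the quotient graph, including the case $D=0$ of a single vertex. In that case $\alpha_0=1/(9A)$ could not be a modulus for all weights, since the Hessian scales linearly with the edge weights.

**Remark 2.6.** The constant $\alpha$ is optimal up to a universal factor. Inside a face $T_0$ of a fixed simplicial triangulation, insert nested triangles $T_1,\dots,T_n$, and triangulate the annulus between consecutive ones with six new edges. Then $D=n+O(1)$. Give every edge the weight $\Omega$, and put at least half of the total vertex weight $A$ on $T_n$.

Choose $f$ so that all vertices in one lift of this face go to a single point, and let $u$ be a unit vector there. Let $V=ku$ on $T_k$ and $V=0$ on the remaining vertices of $S$. Then $\operatorname{Hess}E(V,V)=6n\Omega$, while $\|V\|^2\geqslant An^2/2$. So the modulus is at most $12\,\Omega/(An)$.

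### 2.4 More general representations

The closed surface $N$ served only to compute $\sum_T\kappa_T$. Let $X$ now be any oriented Hadamard surface, that is, a complete simply connected surface with $K\leqslant0$. Let $\rho\colon\pi_1S\to\operatorname{Isom}^+(X)$ be any homomorphism.

For an equivariant map $F\colon\tilde S\to X$, the bundle $F^*TX$ descends to an oriented plane bundle on $S$. Its Euler number $\operatorname{eu}(\rho)$ does not depend on $F$, because any two equivariant maps are equivariantly homotopic.

**Theorem 2.7.** *If $\operatorname{eu}(\rho)\neq0$, then $E$ is $\alpha$-strongly convex on $\operatorname{Map}_{\rm eq}(\mathcal G,X)$, with the same $\alpha$.*

*Proof.* By the Chern–Weil formula [MS74, Appendix C], the form $K\,dv/2\pi$ represents the Euler class of the vertical tangent bundle of $(\tilde S\times X)/\pi_1S\to S$. Integrating over the graph of $F$ gives $\sum_T\kappa_T=2\pi\operatorname{eu}(\rho)$. This replaces assertion 2 of Lemma 2.2, and the rest of the proof is unchanged. $\square$

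In particular, $\rho$ need not be discrete or faithful.

## 3 Discrete heat flow

We finish by recovering the consequences of strong convexity given in [GLM18, Theorems 3.18 and 4.5].

Suppose that $\rho$ is faithful and that its image acts freely and properly on a Hadamard surface $X$, as a Fuchsian representation does on $\mathbb H^2$. The quotient is then an aspherical surface with fundamental group $\pi_1S$. It is therefore closed and orientable, and $\rho$ is induced by a homotopy equivalence, of degree $\pm1$. So Theorem 2.4 applies to such representations.

### 3.1 An upper bound in the hyperbolic plane

Let $\nu$ be the largest valence in $\mathcal G$, let $W$ be the largest edge weight, and let $U$ be the least vertex weight.

**Proposition 3.1.** *If $X=\mathbb H^2$ and $E(f)\leqslant E_0$, then $\operatorname{Hess}E(V,V)\leqslant\beta\|V\|^2$ for every $V$ at $f$, where*

$$\beta=\frac{\nu W}{U}\Big(2+\sqrt{2E_0/\Omega}\Big).$$

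*Proof.* Let $xy$ be an edge. The segment from $f(x)$ to $f(y)$ has length $\ell\leqslant\sqrt{2E_0/\Omega}$. If $m$ is its midpoint, then

$$\tfrac12d(f_t(x),f_t(y))^2\leqslant d(f_t(x),m)^2+d(f_t(y),m)^2,$$

with equality at $t=0$. So the second derivatives at $t=0$ satisfy the same inequality.

At distance $r$ from $m$, the Hessian of $\frac12d(\cdot,m)^2$ has eigenvalues $1$ and $r\coth r$, both at most $1+r$. Hence the second derivative of the left side is at most $(2+\ell)(|V_x|^2+|V_y|^2)$. Multiply by $\omega_{xy}\leqslant W$ and sum over the edges. Each vertex is counted at most $\nu$ times, and $\sum_x|V_x|^2\leqslant\|V\|^2/U$. $\square$

This $\beta$ does not exceed the constant $\frac{2\nu W}{U}(1+s\coth s)$ of [GLM18], where $s=\sqrt{E_0/\Omega}$.

### 3.2 Convergence of the discrete heat flow

Write $\tau(f)=-\operatorname{grad}E(f)$. The *discrete heat flow* with stepsize $t$ is the iteration $f_{k+1}=\exp_{f_k}(t\,\tau(f_k))$. The argument below is the standard one for gradient descent [Pol63, Udr94].

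**Theorem 3.2.** *Under the hypotheses of Theorem 2.4 or Theorem 2.7, there is a unique harmonic map $f^*$, and the sublevel sets of $E$ are compact. Given $f_0$, let $\beta$ be an upper bound for the Hessian on $\{E\leqslant E(f_0)\}$. For $0<t\leqslant1/\beta$, the discrete heat flow satisfies*

$$d(f_k,f^*)^2\leqslant\frac2\alpha\,\big(E(f_0)-E(f^*)\big)\,(1-\alpha t)^k .$$

*Proof.* Strong convexity gives, for all $f$ and $g$,

$$E(g)\geqslant E(f)-\|\tau(f)\|\,d(f,g)+\tfrac\alpha2\,d(f,g)^2. \tag{3}$$

So the sublevel sets are compact, a minimizer $f^*$ exists, and it is the only critical point. Applying (3) to the pairs $(f^*,f)$ and $(f,f^*)$, we get

$$\tfrac\alpha2\,d(f,f^*)^2\leqslant E(f)-E(f^*)\leqslant\tfrac1{2\alpha}\|\tau(f)\|^2. \tag{4}$$

Suppose that $E(f)\leqslant E(f_0)$ and $\tau=\tau(f)\neq0$. The function $h(s)=E(\exp_f(s\tau))$ is strongly convex and $h'(0)=-\|\tau\|^2$. So $h(s_0)=h(0)$ for some $s_0>0$, and $h\leqslant h(0)$ on $[0,s_0]$. On this interval $h''\leqslant\beta\|\tau\|^2$, hence

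$$h(s)\leqslant h(0)-s\,(1-\beta s/2)\,\|\tau\|^2 .$$

Taking $s=s_0$ shows that $s_0\geqslant2/\beta$. We may therefore take $s=t$, which gives $h(t)\leqslant h(0)-\frac t2\|\tau\|^2$.

By the second inequality in (4), each step of the flow multiplies $E-E(f^*)$ by at most $1-\alpha t$. The first inequality in (4) then gives the result. $\square$
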